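\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thmIntro}{Theorem}
\newtheorem{corIntro}[thmIntro]{Corollary}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\Th}{Th}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}

\title{On one-basedness and ampleness in saturated free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pillay and Sklinos asked whether a theory with a saturated model in the definable closure of an
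indiscernible set, such as the theory of a saturated free algebra, must be one-based. We prove that
the answer is yes in finite rank, and that such a theory never interprets an infinite field. We
also show that the answer is no in general: for each $n$ there is a finitely based, locally finite
variety whose uncountable free algebras are saturated and $n$-ample.
\end{abstract}

\section{Introduction}

Our subject is the first order theory of a free algebra, in the sense of universal algebra, which
happens to be saturated. Sets and vector spaces are the basic examples. Baldwin and Shelah
\cite{BS} began the general study and showed that, in a countable language, such a theory is
$\omega$-stable. Pillay and Sklinos \cite{PS} returned to it in the light of the model theory of
free groups, and described forking in terms of free factors.

A basis of a free algebra is an indiscernible set which generates it. Accordingly, let us say that
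a complete countable theory $T$ is \emph{generated by indiscernibles} if it has an uncountable
saturated model contained in the definable closure of an indiscernible set of finite tuples from
that model. With algebraic closure in place of definable closure one obtains the almost
indiscernible theories of \cite{PS}, which include algebraically closed fields. With definable
closure a much simpler geometry was expected.

\begin{question}[Pillay--Sklinos \cite{PS}]
Is a theory generated by indiscernibles one-based? In particular, is the theory of a saturated free
algebra one-based?
\end{question}

It was also conjectured in \cite{PS} that a saturated free algebra has finite Morley rank. Kucera
and Pillay \cite{KP} refuted this with a module. Modules are one-based, so the Question was not
affected, and we know of no earlier answer to it, in general or in finite rank. We settle both
cases.

\begin{thmIntro}\label{Pos}
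Let $T$ be generated by indiscernibles. Then no infinite field is interpretable in a model of $T$,
every minimal type of $T^{eq}$ is locally modular, and every type of finite $U$-rank is one-based.
\end{thmIntro}

\begin{corIntro}\label{Fin}
Let $T$ be generated by indiscernibles. If $T$ has finite Morley rank, then $T$ is one-based.
Whatever the rank of $T$, every interpretable group of finite Morley rank is abelian-by-finite.
\end{corIntro}

Failure of one-basedness is measured by the ample hierarchy of Pillay \cite{PillayAmple} and Evans
\cite{Evans}, recalled in Section \ref{Ample}. A stable theory is $1$-ample exactly when it is not
one-based, and $2$-ample exactly when it is not CM-trivial. In infinite rank the Question has a
negative answer at every level of this hierarchy.

\begin{thmIntro}\label{Neg}
For every $n\geq 1$ there is a finitely based, locally finite variety in a finite language whose
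uncountable free algebras are saturated and have an $n$-ample theory.
\end{thmIntro}

For $n=1$ the example has $U$-rank at most $\omega+1$. By Theorem \ref{Pos} none of the examples
interprets an infinite field. Ample theories without fields were constructed in \cite{Evans}, and
$\omega$-stable ones, with trivial forking, in \cite{BMZ,Tent}. Non abelian free groups are also
ample \cite{OHT} without interpreting an infinite field \cite{SklinosFields}, but they are not
superstable. Our examples are $\omega$-stable expansions of abelian groups.

The idea behind Theorem \ref{Pos} comes from Perin, Pillay, Sklinos and Tent \cite{PPST}. Given an
abelian group which gains an element when a free generator is added, they permute new generators
and combine the conjugates of that element into a very symmetric imaginary. Sela's description of
the imaginaries of a free group leaves no room for so much symmetry. We follow the same plan. The
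sum of conjugates is replaced by a pair of curves passing through several conjugate points, and
Sela's theorem by Proposition \ref{Amalgam}, which says that the amalgam of two independent
algebraically closed sets has no nontrivial finite covers. The closest earlier result is
Hrushovski's theorem that unimodular minimal types are locally modular \cite{Unimodular}, whose
proof also intersects two generic curves.

For Theorem \ref{Neg} we use Cohn's weak algorithm \cite{Cohn}, and the flag of affine subspaces
by which Pillay \cite{PillayAmple} showed that stable fields are ample. The $\omega$-stability of
free nilpotent Lie algebras over finite fields, due to Baudisch \cite{Baudisch}, is a precursor of
Section \ref{Graded}.

Section \ref{Prelim} contains the model theory of indiscernible generators that we need, including
the result on imaginaries. In Section \ref{NonInt} we prove Theorem \ref{Pos} and Corollary
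\ref{Fin}. In Section \ref{Graded} we introduce the varieties of Theorem \ref{Neg} and show that
their free algebras are saturated. Section \ref{Ample} establishes ampleness.

\section{Some model theory of indiscernible generators}\label{Prelim}

Languages are countable, and $\acl$ and $\dcl$ are computed in $T^{eq}$. Our reference for
stability theory is \cite{PillayBook}. It will be convenient to allow several kinds of generators.

\begin{definition}
Let $X$ be a set of finite tuples from a structure $M$, partitioned into finitely many infinite
classes. We call $X$ a \emph{symmetric generating set} if $M\subseteq\dcl(X)$ and every permutation
of $X$ preserving each class is induced by an automorphism of $M$. A subset $Y\subseteq X$ is
\emph{full} if it meets each class in an infinite set. We write $M_Y=M\cap\dcl(Y)$.
\end{definition}

The automorphism in the definition is unique. An indiscernible set $I$ with $M\subseteq\dcl(I)$ is
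a symmetric generating set with one class. The next lemma is essentially in \cite{BS,PS}.

\begin{lemma}\label{Sym}
Let $M$ be $\aleph_1$-saturated, with a symmetric generating set $X$.
\begin{itemize}
\item[(i)] $\Th(M)$ is $\omega$-stable.
\item[(ii)] If $Y$ is full, then $M_Y\prec M$. In particular $\acl(Y)=\dcl(Y)$.
\item[(iii)] If $Y_1\cap Y_2$ is full, then $Y_1$ and $Y_2$ are independent over $M_{Y_1\cap Y_2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Every element of $M$ has the form $f(\bar x)$, with $f$ a $\emptyset$-definable function and
$\bar x$ a tuple from $X$. Its type over $Y\subseteq X$ is determined by $f$, by the entries of
$\bar x$ lying in $Y$, and by the classes of the other entries and the equalities between them. So
$M$ realizes only countably many types over a countable $Y$. Every countable subset of $M$ lies in
some such $M_Y$, and (i) follows by $\aleph_1$-saturation.

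Let $Z$ be full, and let $\bar x,\bar z$ be finite tuples from $X$. Some class-preserving
permutation fixes $\bar z$ and sends into $Z$ all entries of $\bar x$ that do not occur in
$\bar z$. With $Z=Y$ this verifies the Tarski--Vaught test for $M_Y$. With $Z=Y_1\cap Y_2$ it shows
that the type of $Y_1\setminus Y_2$ over $Y_2$ is finitely satisfiable in the model $M_Z$, which
gives (iii).
\end{proof}

\subsection{Imaginaries in independent amalgams}

Until the end of Section \ref{NonInt}, $T$ is generated by indiscernibles, as witnessed by an
uncountable saturated model $M$ and an indiscernible set $I$. Note that $I$ is uncountable. By a
\emph{base model} we mean a model $M_{I_0}$ with $I_0\subseteq I$ countably infinite. By
saturation, every countable set of parameters is conjugate to a subset of $M_0^{eq}$ for some base
model $M_0$.

\begin{proposition}\label{Amalgam}
Let $M_0$ be a base model. Let $A,B\supseteq M_0$ be countable algebraically closed sets which are
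independent over $M_0$. Then $\acl(AB)=\dcl(AB)$.
\end{proposition}

\begin{proof}
Write $M_0=M_{I_0}$. By saturation, $\tp(A/M_0)$ is realized in $N_1=\dcl(I_0J_1)$ and
$\tp(B/M_0)$ in $N_2=\dcl(I_0J_2)$, for some countable $J_1,J_2\subseteq I\setminus I_0$. After
moving $J_2$ by a permutation of $I$ fixing $I_0$, we may take $J_1$ and $J_2$ disjoint. Then $N_1$
and $N_2$ are independent over $M_0$ by Lemma \ref{Sym}(iii). Types over $M_0$ are stationary, so
we may assume that $A\subseteq N_1$ and $B\subseteq N_2$.

Put $C=\acl(AB)$. By Lemma \ref{Sym}(ii) we have $C\subseteq\dcl(N_1N_2)$. Let $\sigma$ be an
elementary permutation of $C$ fixing $AB$ pointwise. We must show that $\sigma$ is the identity.

The type $\tp(N_2/B)$ is stationary and $N_2$ is independent from $C$ over $B$. Hence
$\sigma\cup\mathrm{id}_{N_2}$ is elementary. Likewise $\tp(N_1/A)$ is stationary and $N_1$ is
independent from $CN_2\subseteq\acl(AN_2)$ over $A$. Hence
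$\sigma\cup\mathrm{id}_{N_2}\cup\mathrm{id}_{N_1}$ is elementary. This map fixes $N_1N_2$
pointwise, so it fixes $C$ pointwise.
\end{proof}

\section{Some non-interpretability results}\label{NonInt}

We begin with fields. Here a single permutation of prime order, as in \cite{PPST}, is enough.

\begin{proposition}\label{Field}
No infinite field is interpretable in a model of $T$.
\end{proposition}

\begin{proof}
Suppose that $K$ is such a field. We may assume that it is defined over a base model
$M_0=M_{I_0}$. Since $K(M)$ is uncountable, it contains an element $\beta\notin M_0^{eq}$. Choose a
finite set $J_0\subseteq I\setminus I_0$ with $\beta\in\dcl(I_0J_0)$, and two further sets
$J_1,J_2\subseteq I\setminus I_0$ of the same size, all three being pairwise disjoint. Let $h$ be
a permutation of $I$ of order $3$ which permutes $J_0,J_1,J_2$ cyclically and fixes the rest of
$I$. It extends to an automorphism of $M$ of order $3$ fixing $M_0$.

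The elements $\beta$ and $h(\beta)$ are independent and non-algebraic over $M_0$, so they are
distinct. Thus $h$ induces an automorphism of $K(M)$ of order $3$. But an infinite $\omega$-stable
field is algebraically closed \cite{Macintyre}. By the Artin--Schreier theorem, an automorphism of
finite order of an algebraically closed field has order at most $2$.
\end{proof}

Let $p\in S(M_0)$ be a minimal type, that is, a stationary type of $U$-rank $1$. A \emph{plane
curve} for $p$ is a stationary type $q$ of $U$-rank $1$, over a set containing $M_0$, of a pair of
realizations of $p$. In an $\omega$-stable theory $\Cb(q)$ can be taken to be a single imaginary
$c$. The \emph{dimension} of $q$ is $U(c/M_0)$, which is finite. A type over a set $A$ is
\emph{one-based} if $\Cb(\bar a/B)\subseteq\acl(A\bar a)$ for every tuple $\bar a$ of its
realizations and every algebraically closed $B\supseteq A$.

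\begin{fact}\label{Geom}
The following hold in any $\omega$-stable theory.
\begin{itemize}
\item[(i)] A minimal type which is not locally modular has plane curves of arbitrarily large
dimension.
\item[(ii)] If all minimal types of $T^{eq}$ are locally modular, then all types of finite
$U$-rank are one-based.
\end{itemize}
\end{fact}

Part (i) is the theorem of Buechler and Hrushovski that pseudolinear minimal types are linear; see
\cite{Buechler} and \cite[Chapter 5]{PillayBook}. For (ii), locally modular minimal types are
one-based \cite[Chapter 2]{PillayBook}, types of finite rank are analysable in minimal types, and a
type analysable in one-based types is one-based \cite{Wagner}.

The next proposition produces the symmetric object. It uses only $\omega$-stability.

\begin{proposition}\label{Curves}
Let $M_0$ be a countable model, let $m\geq 2$, and suppose that a minimal type $p\in S(M_0)$ has a
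plane curve of dimension $k>m$. Then there are countable algebraically closed sets
$A,A'\supseteq M_0$, independent over $M_0$, and distinct $e_1,\ldots,e_m\in\acl(AA')$, such that
every permutation of the $e_i$ is induced by an automorphism fixing $AA'$ pointwise.
\end{proposition}

\begin{proof}
We name the elements of $M_0$. All the ranks below are finite, so they are additive. Let $c$ be the
canonical base of the curve and let $A=\acl(c)$. Let $e_1,\ldots,e_m$ be a Morley sequence in the
curve over $A$. The $e_i$ are distinct.

We first show by induction on $j\leq m$ that
\[U(e_1\ldots e_j)=2j\qquad\text{and}\qquad U(c/e_1\ldots e_j)=k-j.\]
Assume this for some $j<m$. The rank $U(e_{j+1}/e_1\ldots e_j)$ is $1$ or $2$. If it were $1$, then
$e_{j+1}$ would be independent from $c$ over $e_1\ldots e_j$. The canonical base $c$ would then lie
in $\acl(e_1\ldots e_j)$, although $k-j>0$. So the rank is $2$, and
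$U(c/e_1\ldots e_{j+1})=(k+j+1)-2(j+1)=k-j-1$.

Put $E=\acl(e_1\ldots e_m)$ and fix an enumeration of $A$. Let $A'$ realize $\tp(A/E)$,
independently from $A$ over $E$, and let $c'\in A'$ correspond to $c$. Then
\[U(cc'e_1\ldots e_m)=2m+2(k-m)=2k.\]
Since $k>m$ we have $c'\notin E$, and hence $c'\notin\acl(c)$. If some $e_i$ were not algebraic
over $cc'$, then $\tp(e_i/\acl(cc'))$ would be a nonforking extension of both $\tp(e_i/A)$ and
$\tp(e_i/A')$. These types would have the same canonical base, contradicting $c'\notin\acl(c)$. So
each $e_i$ lies in $\acl(cc')$. Therefore $U(cc')=2k$, which means that $A$ and $A'$ are
independent.

Finally, a Morley sequence is an indiscernible set. So any given permutation of the $e_i$ is
induced by an automorphism $\sigma$ fixing $A$ pointwise. This $\sigma$ preserves $E$ setwise and
fixes the type $\tp(A/E)$. Hence $\sigma(A')$ also realizes $\tp(A/E)$, independently from $A$ over
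$E$. By stationarity there is an automorphism $\tau$ fixing $EA$ pointwise such that $\tau\sigma$
is the identity on $A'$. Then $\tau\sigma$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Pos}]
Fields are excluded by Proposition \ref{Field}. Suppose that some minimal type $p$ is not locally
modular. Passing to a conjugate and then to a parallel type, we may assume that $p\in S(M_0)$ for a
base model $M_0$. By Fact \ref{Geom}(i), $p$ has a plane curve of dimension at least $3$.
Proposition \ref{Curves}, with $m=2$, gives countable algebraically closed sets $A,A'$, independent
over $M_0$, and an element of $\acl(AA')\setminus\dcl(AA')$. This contradicts Proposition
\ref{Amalgam}. The last assertion follows from Fact \ref{Geom}(ii).
\end{proof}

Corollary \ref{Fin} follows, since $U$-rank is bounded by Morley rank and one-based groups are
abelian-by-finite \cite{HP}.

\section{Saturated free graded algebras}\label{Graded}

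Fix $r\geq 2$. Let $\V_r$ be the class of associative $\F_2$-algebras $A$, without unit, equipped
with a grading $A=A_1\oplus\cdots\oplus A_r$ such that $A_iA_j\subseteq A_{i+j}$. Here $A_d=0$ for
$d>r$. The language is $\{0,+,\cdot,\pi_1,\ldots,\pi_r\}$, where $\pi_d$ is the projection onto
$A_d$. This class is a variety, defined by finitely many identities. It is locally finite, because
an algebra generated by a finite set $S$ is spanned by the products of at most $r$ of the elements
$\pi_d(s)$, $s\in S$.

Let $D_m$ be the set of sums of $m$ products in $A$. The sets $D_m$ are definable and increase with
$m$. Their union is the graded subspace $A^2$.

A set $X$ of homogeneous elements is a \emph{graded basis} of $A$ if the nonempty words in $X$ of
degree at most $r$ form a linear basis of $A$. In that case $X$ maps onto a linear basis of
$A/A^2$, and any degree-preserving map from $X$ to a member of $\V_r$ extends uniquely to a
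homomorphism.

For an infinite cardinal $\kappa$, let $F(\kappa)$ be the algebra with a graded basis
$\{x_{d,\alpha}:1\leq d\leq r,\ \alpha<\kappa\}$, where $x_{d,\alpha}$ has degree $d$. The elements
$\sum_d x_{d,\alpha}$, for $\alpha<\kappa$, generate it freely in $\V_r$. So $F(\kappa)$ is the
free algebra of rank $\kappa$. We put $T_r=\Th(F(\omega))$.

The point of the next lemma is that freeness is a first order property. The proof is Cohn's weak
algorithm \cite[Chapter 2]{Cohn}, truncated at degree $r$.

\begin{lemma}\label{Basis}
Let $A\models T_r$, and let $X$ be a set of homogeneous elements mapping bijectively onto a linear
basis of $A/A^2$. Then $X$ is a graded basis of $A$.
\end{lemma}

\begin{proof}
Write $A_0=\F_2$ for the scalars. For $1\leq i_1\leq\cdots\leq i_m<d\leq r$, consider the
following statement.
\begin{quote}
(W) If $a_j\in A_{i_j}$ and $b_j\in A_{d-i_j}$ satisfy $\sum_{j\leq m}a_jb_j=0$ and $b_m\neq 0$,
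then $a_m=\sum_{j<m}a_jt_j$ for some $t_j\in A_{i_m-i_j}$.
\end{quote}
Each instance of (W) is a first order sentence. We check that it holds in $F(\omega)$. Choose a
word $w$ occurring in $b_m$. Let $\tau$ be the linear map which sends each word $uw$ to $u$, sends
$w$ itself to the scalar $1$, and kills the words that do not end in $w$. As
$\deg b_j\geq\deg w$, we have $\tau(a_jb_j)=a_j\tau(b_j)$ for all $j$. Moreover $\tau(b_m)=1$.
Applying $\tau$ to the relation gives $a_m=\sum_{j<m}a_j\tau(b_j)$. Thus (W) holds in $A$.

By induction on the degree, the words in $X$ span $A$. Suppose they are not linearly independent,
and take a nontrivial relation among words of degree $d\leq r$, with $d$ minimal. Reducing modulo
$A^2$ shows that it involves no word of length one. Collect the words according to their first
letter. The relation becomes $\sum_{j\leq m}x_jb_j=0$, where the $x_j\in X$ are distinct and listed
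in order of nondecreasing degree. Each $b_j$ is nonzero by the minimality of $d$. By (W), $x_m$ is
a linear combination of $x_1,\ldots,x_{m-1}$ modulo $A^2$, a contradiction.
\end{proof}

\begin{proposition}\label{Sat}
The theory $T_r$ is $\omega$-stable, and $F(\kappa)$ is a saturated model of $T_r$ for every
uncountable $\kappa$.
\end{proposition}

\begin{proof}
Let $\lambda$ be uncountable and let $A\models T_r$ be $\lambda$-saturated. We claim that each
$A_d/(A_d\cap A^2)$ has dimension at least $\lambda$. In $F(\omega)$ this quotient is infinite, so
finitely many translates of $D_m$ never cover $A_d$. The same is then true in $A$. Thus, for any
subspace $W\subseteq A_d$ of cardinality less than $\lambda$, the formulas
\[x\in A_d\ \wedge\ x+w\notin D_m\qquad(w\in W,\ m<\omega)\]
are finitely satisfiable. A realization lies outside $W+A^2$, and the claim follows.

By Lemma \ref{Basis}, $A$ has a graded basis with at least $\lambda$ elements of each degree.
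Partitioned by degree, it is a symmetric generating set. So $T_r$ is $\omega$-stable by Lemma
\ref{Sym}(i). Consequently $T_r$ has a saturated model of each uncountable cardinality $\kappa$
\cite{Harnik}. That model has a graded basis with exactly $\kappa$ elements of each degree, so it
is isomorphic to $F(\kappa)$.
\end{proof}

\section{The free graded algebras are ample}\label{Ample}

It remains to prove ampleness. We use the definition of \cite{Evans}.

\begin{definition}
A stable theory is \emph{$n$-ample} if, possibly after naming parameters, there are tuples
$a_0,\ldots,a_n$ such that:
\begin{itemize}
\item[(a)] $a_n$ forks with $a_0$;
\item[(b)] $a_{i+1}\ldots a_n$ is independent from $a_0\ldots a_{i-1}$ over $a_i$, for
$1\leq i<n$;
\item[(c)] $\acl(a_0\ldots a_{i-1}a_i)\cap\acl(a_0\ldots a_{i-1}a_{i+1})=\acl(a_0\ldots a_{i-1})$,
for $0\leq i<n$.
\end{itemize}
For $i=0$, condition (c) reads $\acl(a_0)\cap\acl(a_1)=\acl(\emptyset)$.
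\end{definition}

We work in the saturated model $A=F(\aleph_1)$ of $T_r$, and write $\langle S\rangle$ for the
subalgebra generated by $S$. A \emph{factor} is a subalgebra $B=\langle Y\rangle$, where $Y$ is a
countable full subset of some graded basis. An element involving a letter outside $Y$ is moved by a
permutation of the basis fixing $Y$. Thus $B=A\cap\dcl(Y)$, and $B\prec A$ by Lemma \ref{Sym}(ii).
A countable tuple of homogeneous elements is \emph{free over $B$} if it is linearly independent
modulo $B+A^2$.

\begin{lemma}\label{Free}
Let $B$ be a factor and let $\bar a$ be free over $B$.
\begin{itemize}
\item[(i)] $\langle B,\bar a\rangle$ is a factor.
\item[(ii)] $\tp(\bar a/B)$ depends only on the degrees of the entries of $\bar a$.
\item[(iii)] If $\bar a\bar b$ is free over $B$, then $\bar a$ and $\bar b$ are independent over
$B$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $B=\langle Y\rangle$ as above. Then $Y\bar a$ is linearly independent modulo $A^2$, so by
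Lemma \ref{Basis} it extends to a graded basis. This gives (i). Every graded basis has $\aleph_1$
elements of each degree. So two tuples as in (ii) are matched by a degree-preserving bijection
between graded bases which fixes $Y$, and hence by an automorphism fixing $B$. Part (iii) is Lemma
\ref{Sym}(iii), applied to a graded basis containing $Y\bar a\bar b$.
\end{proof}

The main step concerns a point and a line through it. Over an algebraically closed field, any two
generic points lie on a line. In $A$ this is false, and no bounded chain of lines leads to an
independent point. We use arbitrarily long chains and pass to a limit.

\begin{lemma}\label{Line}
Let $B$ be a factor and let $2\leq h\leq r$. Let $x$ have degree $1$, and for $2\leq j\leq h$ let
$w_j$ have degree $j$ and $s_j$ have degree $j-1$. Suppose that $(x,\bar w,\bar s)$ is free over
$B$. Put $y_j=w_j+s_jx$, $P=(x,\bar w)$ and $L=(\bar s,\bar y)$. Then
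\[\acl(BP)\cap\acl(BL)=\acl(B).\]
\end{lemma}

\begin{proof}
Let $e$ lie in the intersection. Both $P$ and $L$ are free over $B$, so $\langle B,P\rangle$ and
$\langle B,L\rangle$ are models. Hence $e=f(P)=g(L)$ for some $B$-definable functions $f,g$. By
Lemma \ref{Free}(ii), $f(P')=g(L')$ for every pair $(P',L')$ that satisfies the same hypotheses as
$(P,L)$.

Put $x^0=x$ and $w_j^0=w_j$; superscripts here are indices. For $k\geq 1$ choose $x^k$ of degree
$1$ and $s_j^k$ of degree $j-1$, so that all these elements together with $P$ are free over $B$.
Define
\[w_j^k=w_j^{k-1}+s_j^k(x^k+x^{k-1}),\qquad y_j^k=w_j^{k-1}+s_j^kx^{k-1}=w_j^k+s_j^kx^k,\]
and let $P^k=(x^k,\bar w^k)$ and $L^k=(\bar s^k,\bar y^k)$. Since $w_j^k\equiv w_j$ modulo $A^2$,
both $(P^{k-1},L^k)$ and $(P^k,L^k)$ satisfy the hypotheses. Therefore $\tp(P^k/B)=\tp(P/B)$ and
$f(P^k)=e$ for all $k$.

We claim that
\begin{equation}\label{rank}
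w_j^k+w_j\notin B+D_m\qquad\text{whenever }k>m.
\end{equation}
Write $B=\langle Y\rangle$, and take a graded basis containing $Y$ and all the $x^t$ and $s_j^q$.
For $z\in A$, let $\mu(z)$ be the $k\times k$ matrix whose $(q,t)$ entry is the coefficient in $z$
of the word $s_j^qx^t$, where $1\leq q,t\leq k$. The map $\mu$ is linear and vanishes on $B$. The
coefficient of $s_j^qx^t$ in a product $zz'$ is the coefficient of $s_j^q$ in $z$ times that of
$x^t$ in $z'$. So $\mu(zz')$ has rank at most $1$, and $\mu$ has rank at most $m$ on $B+D_m$. On
the other hand
\[w_j^k+w_j=\sum_{q=1}^k s_j^q(x^q+x^{q-1}),\]
whose matrix is triangular with ones on the diagonal. This proves (\ref{rank}).

Consider the following conditions on $P'=(x',\bar w')$:
\[P'\models\tp(P/B),\quad f(P')=f(P),\quad x'+x\notin B,\quad
w_j'+w_j\notin B+D_m\ \text{ for all }j,m.\]
They form a partial type over $BP$. Any finite part of it is satisfied by $P^k$ for large $k$, so it
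has a realization $P'$ in $A$.

The tuple $PP'$ has exactly two entries $z,z'$ in each of the degrees $1,\ldots,h$. None of $z$,
$z'$, $z+z'$ lies in the graded subspace $B+A^2$. Since the scalars are $\F_2$, it follows that
$PP'$ is free over $B$. By Lemma \ref{Free}(iii), $P$ and $P'$ are independent over $B$. As
$e=f(P)=f(P')$, we conclude that $e\in\acl(B)$.
\end{proof}

\begin{theorem}\label{NAmple}
For every $n\geq 1$ the theory $T_{n+1}$ is $n$-ample.
\end{theorem}

\begin{proof}
Let $r=n+1$ and name the elements of a factor $B_0$. Choose elements $u_{jl}$ of degree $j-l$, for
$0\leq l<j\leq r$, which together are free over $B_0$. For $0\leq i\leq n$ we define a matrix
$a_i=(a^i_{jl}:0\leq l\leq i<j\leq r)$ by
\begin{equation}\label{rec}
a^i_{ji}=u_{ji},\qquad
a^{i+1}_{jl}=a^i_{jl}+u_{j,i+1}\,a^i_{i+1,l}\quad(l\leq i,\ j\geq i+2).
\end{equation}
Each $a^i_{jl}$ is homogeneous of degree $j-l$ and congruent to $u_{jl}$ modulo $A^2$. One should
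think of $a_i$ as the $i$-dimensional affine subspace given by the equations
$z_j=\sum_{l\leq i}a^i_{jl}z_l$ for $j>i$, where $z_0=1$. These subspaces form a flag.

\medskip
\noindent\emph{Condition (a).} Put $z_0=1$ and $z_j=u_{j0}$, so that $a_0=(z_1,\ldots,z_r)$. We
check by induction on $i$ that $z_j=\sum_{l\leq i}a^i_{jl}z_l$ for all $j>i$. This is clear for
$i=0$. If it holds for $i$, and $j\geq i+2$, then by (\ref{rec}) and associativity
\[\sum_{l\leq i+1}a^{i+1}_{jl}z_l
=\sum_{l\leq i}a^i_{jl}z_l+u_{j,i+1}\Big(\sum_{l\leq i}a^i_{i+1,l}z_l+z_{i+1}\Big)=z_j.\]
In particular $z_r=a^n_{r0}+\sum_{l=1}^n a^n_{rl}z_l$. Each of $a_0$ and $a_n$ is free over $B_0$.
If they were independent, then by stationarity and Lemma \ref{Free} the tuple $a_0a_n$ would have
the type of a free tuple. But a free tuple does not satisfy the equation just obtained, as one sees
modulo $A^2$.

\medskip
\noindent\emph{Condition (b).} Fix $1\leq i<n$ and put
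\[\bar v=(a^{j-1}_{jl}:0\leq l<j\leq i),\qquad \bar u=(u_{jl}:i<l<j\leq r).\]
Modulo $A^2$, the tuple $\bar v a_i\bar u$ lists each $u_{jl}$ exactly once. So it is free over
$B_0$, and by Lemma \ref{Free} the tuples $\bar v$ and $\bar u$ are independent over the factor
$\langle B_0,a_i\rangle$. By (\ref{rec}), the entries of $a_{i+1},\ldots,a_n$ lie in
$\langle a_i,\bar u\rangle$. For $k<i$, the first row $(a^k_{k+1,l})_{l\leq k}$ of $a_k$ is part of
$\bar v$, and the other rows are given by
\[a^k_{jl}=a^{k+1}_{jl}+a^{k+1}_{j,k+1}\,a^k_{k+1,l}.\]
So the entries of $a_{i-1},\ldots,a_0$ lie in $\langle a_i,\bar v\rangle$, and (b) follows.

\medskip
\noindent\emph{Condition (c).} Fix $0\leq i<n$, and let
\[B=\langle B_0,a_0,\ldots,a_{i-1}\rangle=\langle B_0,\ u_{jl}:l<i\rangle,\]
which is a factor. Put $x=u_{i+1,i}$, and for $i+2\leq j\leq r$ put
\[w_j=u_{ji},\qquad s_j=u_{j,i+1},\qquad y_j=w_j+s_jx=a^{i+1}_{ji}.\]
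After shifting the index $j$ by $i$, the tuples $P=(x,\bar w)$ and $L=(\bar s,\bar y)$ satisfy the
hypotheses of Lemma \ref{Line}, with $h=r-i$. Now $P$ is the last column of $a_i$, and $L$ consists
of the last two columns of $a_{i+1}$. The remaining entries, those with $l<i$, are given by
\[a^i_{jl}=a^{i-1}_{jl}+u_{ji}\,a^{i-1}_{il},\qquad
a^{i+1}_{jl}=a^{i-1}_{jl}+s_j\,a^{i-1}_{i+1,l}+y_j\,a^{i-1}_{il}.\]
The second identity comes from applying (\ref{rec}) twice. Hence
$\langle B,a_i\rangle=\langle B,P\rangle$ and $\langle B,a_{i+1}\rangle=\langle B,L\rangle$. So (c)
is the conclusion of Lemma \ref{Line}.
\end{proof}

Proposition \ref{Sat} and Theorem \ref{NAmple} show that the variety $\V_{n+1}$ is as required in
Theorem \ref{Neg}.

\begin{remark}
The theory $T_2$ is not one-based and has $U$-rank at most $\omega+1$, so the restriction to finite
rank in Theorem \ref{Pos} cannot be relaxed by much. To see the bound, note that every countable
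subset of $A$ lies in a factor $B$. By Lemma \ref{Free}(ii) all elements of $A_1\setminus B$ have
the same type over $B$, so $A_1$ has $U$-rank $1$. An element of $A_2$ that lies in $B+A^2$ is
definable over $B$ and finitely many elements of $A_1$, so it has finite rank over $B$. All other
elements of $A_2$ realize a single type over $B$, and by Lemma \ref{Sym}(iii) these types, for
varying $B$, are parallel. Hence $A_2$ has $U$-rank at most $\omega$, and the bound follows from
the Lascar inequalities.
\end{remark}

\end{document}
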